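\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cU}{{\cal U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Proof}{\noindent\underline{Proof}\hskip 0.1in}
\title{THE ACCURACY OF SEMI-CLASSICAL STATES\\
AND THE REGULARITY OF COMPLEX POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions for Davies' semi-classical
states of a one-dimensional non-self-adjoint Schr\"odinger operator to
have polynomial, superpolynomial, Gevrey or exponential accuracy. In
particular the resolvent is exponentially large if and only if the
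potential extends holomorphically to one side of the real axis. For
polynomial potentials we compute the exact rate of growth of the
resolvent at high energies.
\vskip 0.1in
keywords: semi-classical limit, pseudospectrum, resolvent norm, JWKB
method, Riccati equation, Borel transform, wave front set.
\end{abstract}

\section{Introduction}

The spectral instability of the operator $H:=-h^2d^2/dx^2+V(x)$ in
$L^2(\R)$ is measured by
\[
\mu(h,z):=\inf\{\|Hf-zf\|/\|f\|:0\ne f\in C_c^\infty(\R)\}.
\]
If $V$ is locally bounded and $\Re V$ is bounded below, then
$C_c^\infty(\R)$ is a core for $H$ \cite[Ch.~VII]{EE} and $H^*$ is the
complex conjugate of $H$. Hence $1/\mu$ is the resolvent norm, and
$\{z:\mu<\eps\}$ is the $\eps$-pseudospectrum.

Davies \cite{D} proved that $\mu=O(h^\infty)$ if $V$ is smooth and
\[
z=\eta^2+V(a),\qquad \eta>0,\qquad \Im V'(a)\ne0 .
\]
Zworski \cite{Z} identified this with H\"ormander's bracket condition,
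and Dencker, Sj\"ostrand and Zworski \cite{DSZ} obtained
$\mu=O(e^{-c/h})$ for analytic $V$, in every dimension. Pravda-Starov
\cite{P} allowed degenerate sign changes of $\Im(V-z)$. Krej\v ci\v r\'ik
and Siegl \cite{KS} treated these too, and obtained power rates for
potentials of limited smoothness. They point out that the apparent
dependence of the rate on regularity is largely unproved, for lack of
lower bounds on $\mu$. Such bounds are known near the boundary of the
range of the symbol \cite{AS,BM,DSZ,X} and for an explicit step
potential \cite{HK}.

We determine this dependence. Reflecting $x$ if necessary, let
$\Im V'(a)<0$. Call $V$ of class $\cF_+$ if it is the sum of a function
of class $\cF$ and a function which extends holomorphically to the upper
side of the real axis. Suppose that $V$ is $C^1$ near $a$ and that no
other point competes with $a$. Theorems 1 and 2 show that, locally
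uniformly in $z$,
\[
\begin{array}{lcl}
\mu=O(h^\infty)&\Longleftrightarrow&V\mbox{ is of class $C^\infty_+$ at }a,\\[2pt]
\mu=O(\exp(-ch^{-1/\gamma}))&\Longleftrightarrow&
V\mbox{ is of Gevrey class $G^\gamma_+$ at }a,\\[2pt]
\mu=O(e^{-c/h})&\Longleftrightarrow&
V\mbox{ extends holomorphically above }a.
\end{array}
\]
In the last line a single value of $z$ suffices. For purely imaginary
potentials the subscript $+$ may be dropped, so the smoothness in
\cite{D} and the analyticity in \cite{DSZ} are then necessary. We know
of no earlier converse of this kind. Theorem 5 gives an asymptotic
formula for $\mu$ in terms of a Gaussian transform of $V$ and, if
$V\in C^r$ with $r>2$, a necessary and sufficient condition for each
bound $\mu=O(h^s)$. Theorem 6 replaces the superpolynomial growth in
the high energy theorem of \cite{D} by the exact exponent. Our methods
are one-dimensional.

Several of the ideas have earlier sources. Horsley, Artoni and La Rocca
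\cite{HAL} observed that a medium which is holomorphic in a half-plane
does not reflect waves coming from one side. We measure regularity by
almost holomorphic extensions, as in Dyn'kin \cite{Dy}, and by the FBI
transform \cite{Sj}. The converse uses the Borel transform of a Riccati
equation, as in exact WKB analysis \cite{N}, and an evolution equation
modelled on Simon's $A$-equation \cite{Si}, which we run in an
imaginary direction.

\section{The estimates}

All estimates are for small $h>0$, and $c,C$ denote positive constants
independent of $h$. For an interval $I$ we define $\mu_I$ by using only
those $f$ which are supported in its interior. If $I$ is compact we may
equally use $f\in W^{2,2}_0(I)$. We write
$\dbar:=(\partial_x+i\partial_y)/2$.

Let $\cF$ be a H\"older--Zygmund class $C^s$ with $s>0$, or $C^\infty$,
or a Gevrey class $G^\gamma$ with $\gamma\ge1$. The last is defined by
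the bounds $|f^{(n)}|\le M^{n+1}n!^\gamma$, so $G^1$ is the analytic
class. We say that $V$ is of class $\cF_+$ on a compact interval, or at
a point, if on some open interval $I'$ containing it
\[
V=V_++V_0,
\]
where $V_0\in\cF$, and $V_+$ is continuous on a rectangle
$I'+i[0,\delta]$ and holomorphic inside. A real function of class
$\cF_+$ is of class $\cF$, because $V_+$ is as regular at the boundary
as its imaginary part.

Our first theorem needs neither $\Im V'\neq0$ nor the existence of $V'$.

\begin{theorem}
Let $V$ be continuous on $I=[x_-,x_+]$. Suppose that $z_0-V$ takes no
value in $(-\infty,0]$ there, and that
$\Im V(x_-)>\Im z_0>\Im V(x_+)$. Then, uniformly for $z$ near $z_0$,
\[
\mu_I(h,z)=O(h^s)\ \mbox{ if }V\in C^s_+,\qquad
\mu_I(h,z)=O(\exp(-ch^{-1/\gamma}))\ \mbox{ if }V\in G^\gamma_+ .
\]
\end{theorem}

\Proof Instead of expanding in powers of $h$ we solve the Riccati
equation exactly along vertical lines, where it is stable.

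Put $p_0:=(z_0-V)^{1/2}$ and $2m:=\min\Re p_0>0$. The function
$\Phi:=\int\Im p_0$ decreases near $x_-$ and increases near $x_+$. Hence
there are $\kappa>0$, a cut-off $\chi$ supported inside $I$, and an
interval $I_0$ on which $\chi=1$, such that
$\Phi\ge\sup_{I_0}\Phi+2\kappa$ on the support of $\chi'$. Fix
$0<\eps\le\min(m,\kappa/|I|)$ and a smooth $w_0$ with
$|w_0-p_0|<\eps$.

Let $U\in C^1(I\times[0,\delta])$ satisfy
$|z-U(x,y)-p_0(x)^2|\le m\eps$. Solve
\begin{equation}\label{vert}
h\,\partial_yw=w^2+U-z,\qquad w(x,\delta)=w_0(x)
\end{equation}
downwards in $y$. If $d:=w-p_0$ then
\[
\tfrac h2\,\partial_y|d|^2\ge(4m-|d|)|d|^2-m\eps|d|,
\]
which is positive when $|d|=\eps$. So $w$ exists down to $y=0$, with
$|w-p_0|\le\eps$ and $\Re w\ge m$. Put
\[
u(x):=\exp\Big(\frac ih\int^xw(t,0)\,dt\Big),\qquad
E:=w^2+U-z-ih\,\partial_xw=-2ih\,\dbar w .
\]
Then $-h^2u''+(U(x,0)-z)u=E(x,0)u$. Applying $\dbar$ to (\ref{vert})
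gives $h\partial_yE=2wE-2ih\dbar U$. Since $E(x,\delta)$ is bounded,
\begin{equation}\label{E}
E(x,0)=2i\int_0^\delta\exp\Big(-\frac2h\int_0^yw\Big)\,\dbar U\,dy
+O(e^{-2m\delta/h}).
\end{equation}
On the support of $\chi'$ we have
$|u|+h|u'|\le Ce^{-\kappa/h}\inf_{I_0}|u|$. The test function $\chi u$
therefore yields
\begin{equation}\label{main}
\mu_I\le\|V-U(\cdot,0)\|_\infty
+2\sup_x\int_0^\delta e^{-2my/h}|\dbar U|\,dy
+Ce^{-2m\delta/h}+Ce^{-\kappa/h},
\end{equation}
with $C$ independent of $U$ and $\delta$. This remains true if $U$ is
$C^1$ for $y>0$ and only continuous at $y=0$: apply it to $U(x,y+y_0)$
and let $y_0\to0$.

We take $U:=V_++U_0$, where $U_0$ is an extension of $V_0$, so that
$\dbar U=\dbar U_0$. If $V_0\in C^s$ we may suppose that it has compact
support. Put $U_0(\cdot,y):=e^{-yD}\psi(yD)V_0$, where $D:=-i\,d/dx$ and
$\psi\in C_c^\infty$ equals $1$ near $0$. Then
\[
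\dbar U_0=\tfrac i2De^{-yD}\psi'(yD)V_0=O(y^{s-1})
\]
by the Littlewood--Paley description of $C^s$. A small fixed $\delta$ in
(\ref{main}) gives the first claim.

If $V_0\in G^\gamma$ put $U_0:=\sum_{n\le N}V_0^{(n)}(x)(iy)^n/n!$ and
$\delta:=\eps'N^{1-\gamma}$. For small $\eps'$ the condition on $U$
holds for every $N$. Since $2\dbar U_0=V_0^{(N+1)}(iy)^N/N!$, the
integral term in (\ref{main}) is at most $M(M(N+1)^\gamma h/2m)^{N+1}$.
Choosing $N$ to be the integer part of a small multiple of
$h^{-1/\gamma}$ gives the second claim. \hfill$\Box$

\section{The converse estimates}

In this section and the next, $I$ is an open interval, possibly $\R$,
and $\mu:=\mu_I$. We assume that $V$ is locally bounded, that $\Re V$ is
bounded below, that $V$ is $C^1$ near $a_0\in I$, and that
\[
\Im V'(a_0)<0,\qquad z_0=\eta_0^2+V(a_0),\qquad\eta_0>0.
\]
To exclude competing points we assume that
${\rm sgn}(a_0-x)\Im(V(x)-z_0)$ has a positive lower bound outside each
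neighbourhood of $a_0$. This is automatic if $I$ is short.

\begin{theorem}
\begin{enumerate}
\item[(i)] $\mu(h,z)=O(h^\infty)$ uniformly for $z$ near $z_0$ if and
only if $V$ is of class $C^\infty_+$ at $a_0$.
\item[(ii)] Let $\gamma>1$. Then $\mu(h,z)=O(\exp(-ch^{-1/\gamma}))$ for
some $c>0$, uniformly for $z$ near $z_0$, if and only if $V$ is of class
$G^\gamma_+$ at $a_0$.
\item[(iii)] $\mu(h,z_0)=O(e^{-c/h})$ for some $c>0$ if and only if $V$
is of class $G^1_+$ at $a_0$.
\item[(iv)] If $s>3/2$ and $\mu(h,z)=O(h^s)$ uniformly for $z$ near
$z_0$, then $V$ is of class $C^\sigma_+$ at $a_0$ for every
$\sigma<s-1/2$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. In both, $J=[x_-,x_+]\subset I$ is a short
interval with $a_0$ in its interior.

\begin{lemma}
If $z$ is near $z_0$ and $\mu\le h$, then
$\mu\le\mu_J\le(1+Ch)\mu+Ce^{-c/h}$.
\end{lemma}

\Proof This is an Agmon estimate. Let $f\in C_c^\infty(I)$, $\|f\|=1$,
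$g:=(H-z)f$ and $\|g\|\le2h$. Choose $r$ with
$[a_0-3r,a_0+3r]\subset J$. For a small $\vartheta>0$ we have
$\Re\{(\vartheta+i)(V-z)\}\ge c$ on $x\ge a_0+r$. If $\phi\geq0$ is
Lipschitz and vanishes for $x\le a_0+r$, the real part of
$(\vartheta+i)\int g\phi^2\bar f$ gives
\[
\|\phi f\|+h\|\phi f'\|\le C\|\phi g\|+Ch\|\phi'f\|.
\]
Take $\phi:=\min\{1,(e^{\eps(x-a_0-r)/h}-1)_+/(e^{\eps r/h}-1)\}$. Then
$h|\phi'|\le\eps\phi+Ce^{-\eps r/h}$, so for small $\eps$ the left side
is at most $C\|g\|+Ce^{-c/h}$. The same holds to the left of $a_0$. Now
multiply $f$ by a cut-off supported in $J$ and equal to $1$ on
$[a_0-2r,a_0+2r]$. \hfill$\Box$

\begin{lemma}
Let $u$ be continuous and non-vanishing on $J$, with $u(a)=1$, and solve
$Hu=zu$ on each side of $a$. Suppose that
\begin{equation}\label{gauss}
|u(t)|\le Ce^{-c(t-x)^2/h}|u(x)|\quad
\mbox{whenever $x$ lies between $a$ and $t$.}
\end{equation}
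If $f\in W^{2,2}_0(J)$ and $g:=(H-z)f$, then
\[
\|f-f(a)u\|\le Ch^{-1}\|g\|,\qquad
\int gu=h^2\big(u'(a-)-u'(a+)\big)f(a).
\]
\end{lemma}

\Proof The identity is integration by parts. Put $v:=f'-fu'/u$, so that
$(uv)'=-h^{-2}ug$ and $(f/u)'=v/u$. For $x>a$,
\[
v(x)=h^{-2}\int_x^{x_+}\frac{u(t)}{u(x)}g(t)\,dt,\qquad
f(x)-f(a)u(x)=\int_a^x\frac{u(x)}{u(t)}v(t)\,dt .
\]
By (\ref{gauss}) and Young's inequality both kernels define operators of
norm $O(h^{1/2})$. The case $x<a$ is similar. \hfill$\Box$

\medskip
\noindent\underline{Proof of Theorem 2}\hskip0.1in
Theorem 1 gives sufficiency in (i)--(iii). For the rest we show that a
reflection coefficient is small, take a Borel transform, and use it to
continue $V$ off the real axis.

\medskip
\noindent{\it Step 1. The reflection coefficient.}
Given a non-vanishing $k\in C^1(J)$, put $b:=k'/2k$ and let $\rho_\pm$
solve
\begin{equation}\label{ric}
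\rho'=-2ik\rho+b(1-\rho^2),\qquad\rho_\pm(x_\pm)=0 .
\end{equation}
Each yields a solution of $u''+k^2u=0$, namely
\begin{equation}\label{u}
u=(1+\rho)k^{-1/2}\exp\int(ik+b\rho),\qquad
\frac{u'}u=ik\,\frac{1-\rho}{1+\rho}.
\end{equation}
Suppose that $|b|\le C$ and that $\pm\Im k(t)\ge cK(d+|t-x|)$ for $t$
between $x$ and $x_\pm$, where $d\ge0$ and $K$ is large. On that
interval
\begin{equation}\label{inteq}
\rho_\pm(x')=\int_{x_\pm}^{x'}\exp\Big(-2i\int_t^{x'}k\Big)\,
b\,(1-\rho_\pm^2)\,dt
\end{equation}
can be solved by contraction, and
\begin{equation}\label{rho}
|\rho_\pm|\le C\min\{K^{-1/2},(Kd)^{-1}\}.
\end{equation}

For $a$ near $a_0$ and $\nu$ in a small complex disc centred at $1$,
consider
\begin{equation}\label{family}
k(x):=K\{\eta_0^2-\nu(V(x)-V(a))\}^{1/2}.
\end{equation}
Here $k(a)$ is real and $\Im k'\ge cK$. Hence (\ref{rho}) applies with
$x=a$ and $d=0$, and $j:=\rho_+(a)-\rho_-(a)$ is holomorphic in $\nu$ and
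$O(K^{-1/2})$.

If $\nu$ is real then $u''+k^2u=0$ is the equation $Hu=zu$, with
$h=1/(K\sqrt\nu)$ and $z=V(a)+\eta_0^2/\nu$. Define $u$ by (\ref{u}),
using $\rho_-$ to the left of $a$ and $\rho_+$ to the right, with
$u(a)=1$. Then (\ref{gauss}) holds, $\|u\|^2\le Ch^{1/2}$, and the jump
of $u'$ at $a$ is comparable with $|j|/h$. Lemma 4 gives
\[
|j|\,\|f\|\le|jf(a)|\,\|u\|+Ch^{-1}|j|\,\|g\|\le Ch^{-1/2}\|g\|,
\]
that is,
\begin{equation}\label{jmu}
|j|\le Ch^{-1/2}\mu_J(h,z).
\end{equation}

From now on $p:=(z_0-V)^{1/2}$, $\theta:=\arg p$ and $b:=p'/2p$. Since
$J$ is short, $|\theta|\le\pi/8$ and $\theta'\ge c$. Let
$\rho_\pm(x,\lambda)$ correspond to $k=\lambda p$, and put
\[
j(x,\lambda):=\rho_+(x,\lambda)-\rho_-(x,\lambda),\qquad
\lambda_R:=Re^{-i\theta(x)}.
\]
We claim that, for $R\ge R_0$ and $x$ in a compact interval $J_0$ around
$a_0$,
\begin{equation}\label{jbar}
|j(x,\lambda_R)|\le\omega(R).
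\end{equation}
In case (iv), $\omega(R)=CR^{-\sigma}$ for any given
$\sigma\in(1,s-1/2)$. In case (i) the same holds for every $\sigma$,
with one $J_0$. In cases (ii) and (iii),
$\omega(R)=C\exp(-cR^{1/\gamma})$, with $\gamma=1$ in (iii).

The function $k=\lambda_Rp$ belongs to the family (\ref{family}), with
$a=x$, $K=R|p(x)|/\eta_0$ and $\nu=\eta_0^2/p(x)^2$. This $\nu$ tends to
$1$ as $x\to a_0$. By the two constants theorem in a half-disc,
$|j(\nu)|$ is at most the $\kappa$th power of its supremum on the real
diameter, where $\kappa\to1$ as $\nu\to1$. Together with (\ref{jmu}) and
Lemma 3, this proves the claim in cases (i), (ii) and (iv).

In case (iii) let $W(\lambda)$ be the Wronskian of the solutions of
$u''+\lambda^2p^2u=0$ with $u=1$ and $u'=i\lambda p$ at $x_\pm$. It is
entire of exponential type. By (\ref{u}), $|W(\lambda_R)|$ is comparable
with
\[
R\,|j(x,\lambda_R)|\,e^{R\Psi(x)},\qquad
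\Psi(x):=\int_J|\Im(e^{-i\theta(x)}p(t))|\,dt .
\]
By (\ref{jmu}) and Lemma 3 the indicator of $W$ in the direction
$\theta(a_0)=0$ is less than $\Psi(a_0)$. The indicator is continuous,
and bounds $R^{-1}\log|W|$ up to $o(1)$ uniformly in the direction
\cite[Ch.~I]{L}. Since $\Psi$ is continuous, (\ref{jbar}) follows.

\medskip
\noindent{\it Step 2. The Borel transform.}
Let $\Sigma_R:=\{|\lambda|\ge R,\ |\arg\lambda|\le3\pi/4\}$ and let
$\Gamma_R$ be its boundary, oriented upwards. For $\alpha>0$ put
\[
\cB_Rf(\alpha):=\frac1{\pi i}\int_{\Gamma_R}f(\lambda)e^{2\lambda\alpha}\,d\lambda .
\]
If $f$ is holomorphic in $\Sigma_R$ and decays like a negative power of
$|\lambda|$, then $f(\lambda)=\int_0^\infty e^{-2\lambda\alpha}\cB_Rf\,d\alpha$
for $\Re\lambda>R$. So $\cB_R$ takes products of such functions to
convolutions $(f*g)(\alpha):=\int_0^\alpha f(\beta)g(\alpha-\beta)\,d\beta$.
A logarithmic singularity on $\Gamma_R$ does not affect this.

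For $x\in J_0$ define $\rho(x,\lambda)$ on $\Sigma_{R_0}$ to be $\rho_+$
above the ray $\arg\lambda=-\theta(x)$ and $\rho_-$ below it. It is
holomorphic off the ray and has jump $j$ across it. It satisfies
(\ref{rho}) with $K=|\lambda|$ and $d=|\arg\lambda+\theta(x)|$. Put
$B_R:=\cB_R\rho$. By Cauchy's theorem
\begin{equation}\label{change}
B_{R'}=B_R-\frac1{\pi i}\int_{\lambda_R}^{\lambda_{R'}}j\,e^{2\lambda\alpha}\,d\lambda .
\end{equation}
Integrating along the ray, define
\[
\varphi_R(\lambda):=\frac1{2\pi i}\int_{\lambda_R}^\infty\frac{j(x,t)}{t-\lambda}\,dt,
\quad\mbox{so that}\quad
\rho-\varphi_R=\frac1{2\pi i}\int_{\Gamma_R}\frac{\rho(x,t)}{\lambda-t}\,dt
\]
inside $\Sigma_R$. Thus $\rho-\varphi_R$ is holomorphic there, is
$O(|\lambda|^{-1}\log|\lambda|)$ at infinity, and has at worst a
logarithmic singularity at $\lambda_R$. Since $\varphi_R$ is holomorphic
to the left of $\Gamma_R$, we have $\cB_R\varphi_R=\cB_R(\varphi_R^2)=0$.
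Therefore
\[
B_R*B_R=\cB_R\big((\rho-\varphi_R)^2\big)=\cB_R(\rho^2)-2\cB_R(\rho\varphi_R).
\]
For $t>R$, (\ref{rho}) gives
$\int_{\Gamma_R}|\rho|\,|\lambda_t-\lambda|^{-1}|d\lambda|\le C(1+\log\frac t{t-R})$.
Hence $|\cB_R(\rho\varphi_R)|\le Ce^{2R\alpha}\eps(R)$, where
$\eps(R):=R\omega(R)+\int_R^\infty\omega$.

We now apply $\cB_R$ to (\ref{ric}). We have $\cB_R1=0$ and
$2\cB_R(\lambda\rho)=\partial_\alpha B_R$. The point $\lambda_R$ moves
with speed $O(R)$ as $x$ varies, so $\partial_xB_R$ differs from
$\cB_R(\partial_x\rho)$ by $O(R\omega(R)e^{2R\alpha})$. We conclude that
\begin{equation}\label{BR}
\partial_xB_R+ip\,\partial_\alpha B_R+b\,B_R*B_R=O(e^{2R\alpha}\eps(R)).
\end{equation}

Next consider $\alpha\to0$. By (\ref{inteq}), $\lambda\rho\to b/2ip$
along the rays $\arg\lambda=\pm3\pi/4$. Along these rays, therefore,
\[
\lambda(\rho-\varphi_{R_0})\to\ell(x):=\frac b{2ip}
+\frac1{2\pi i}\int_{\lambda_{R_0}}^\infty j\,d\lambda ,
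\]
uniformly in $x$. By the Phragm\'en--Lindel\"of principle the
convergence is uniform in the whole sector. Since
$B_{R_0}=\cB_{1/\alpha}(\rho-\varphi_{R_0})$ and
$\cB_{1/\alpha}(\lambda^{-1})=2$, it follows that
$B_{R_0}(x,\alpha)\to2\ell(x)$ uniformly as $\alpha\to0$.

For small $\alpha$ we define $B(x,\alpha):=B_{R(\alpha)}(x,\alpha)$. In
cases (i) and (iv) we take $R(\alpha):=1/\alpha$. In case (ii) we take
$R(\alpha)$ to be the solution of $4R\alpha=cR^{1/\gamma}$, with the $c$
of (\ref{jbar}). In case (iii) we let $R\to\infty$, which is possible in
(\ref{change}) and (\ref{BR}) for $\alpha\le c/4$. In every case
\[
\omega(R)e^{2R\alpha}\le\omega_1(R)\quad\mbox{for }R\le R(\alpha),
\]
where $\omega_1$ has the same form as $\omega$. By (\ref{change}), $B$
is $C^1$ for $\alpha>0$ and continuous up to $\alpha=0$, with
\begin{equation}\label{B0}
B(x,0)=b(x)/ip(x).
\end{equation}
Put
\[
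r:=\partial_xB+ip\,\big(\partial_\alpha B+B(x,0)\,B*B\big).
\]
We compare this with (\ref{BR}) at $R=R(\alpha)$. By (\ref{change}) the
variation of $R$ adds $O(\omega_1(R)|R'(\alpha)|)$ to
$\partial_\alpha B$, and $|B(x,\beta)-B_R(x,\beta)|\le C\int_R^\infty\omega_1$
for $\beta\le\alpha$. Hence $\int_0^t|r|\,d\alpha\le\Omega(t)$, where
\begin{equation}\label{Omega}
\Omega(t)=\begin{cases}
Ct^{\sigma-1}&\mbox{in cases (i) and (iv)},\\
C\exp(-ct^{-1/(\gamma-1)})&\mbox{in case (ii)},\\
0&\mbox{in case (iii)}.
\end{cases}
\end{equation}

\medskip
\noindent{\it Step 3. Continuation of the potential.}
To have data which are $C^1$ up to $\alpha=0$, we use
$B^\delta(x,\alpha):=B(x,\alpha+\delta)$. Below $o(1)$ denotes terms
which tend to zero uniformly as $\delta\to0$, and no constant depends on
$\delta$. Since $B$ is uniformly continuous, replacing $B$ by $B^\delta$
changes $r$ to $r^\delta=r(x,\alpha+\delta)+o(1)$.

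Put $Q(A):=A|_{\alpha=0}\,A*A$. For each $x\in J_0$ we solve
$\partial_tA=\partial_\alpha A+Q(A)$ with initial value $B^\delta$, in
the form
\begin{equation}\label{A}
A(x,t,\alpha)=B^\delta(x,\alpha+t)+\int_0^tQ(A)(x,t-t',\alpha+t')\,dt' .
\end{equation}
Iteration gives a solution on the triangle $t,\alpha\ge0$,
$t+\alpha\le t_0$. Both $t_0$ and $\sup|A|$ are controlled by $\sup|B|$.
The iterates also converge in $C^1$, because their derivatives obey
linear recursions. Differentiating (\ref{A}) shows that $\partial_xA$
and $\partial_tA$ solve the linearized equation, with initial values
$\partial_xB^\delta$ and $\partial_\alpha B^\delta+Q(B^\delta)$. So if
\[
L:=\partial_x+ip(x)\partial_t,\qquad Y:=LA,
\]
then, suppressing $x$,
\[
Y(t,\alpha)=r^\delta(\alpha+t)+\int_0^t
\big\{Y(t',0)\,A*A+2A(t',0)\,A*Y\big\}(t',\alpha+t-t')\,dt' .
\]
Let $M(\tau)$ be the supremum of $|Y(t,\alpha)-r^\delta(\alpha+t)|$ over
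$t+\alpha\le\tau$. The last equation gives
$M(\tau)\le C\Omega(\tau)+Ct_0M(\tau)+o(1)$. For small $t_0$ we deduce
that
\begin{equation}\label{Y}
\int_0^t|Y(t',0)|\,dt'\le C\Omega(t)+o(1).
\end{equation}

Define $C^1$ functions on $J_0\times[0,t_0]$ by
\[
P(x,t):=p(x)\exp\Big(-2\int_0^tA(x,t',0)\,dt'\Big),\qquad
X(x,t):=x+i\int_0^t\frac{dt'}{P(x,t')} .
\]
We think of $P$ as the value of $p$ at the complex point $X$. Direct
computation gives
\[
\frac{LP}P=2b-2ipB(x,\delta)-2\int_0^tY(t',0)\,dt',\qquad
LX=-i\int_0^t\frac{LP}{P^2}\,dt' .
\]
By (\ref{B0}) and (\ref{Y}), $|LP|+|LX|\le C\Omega(t)+o(1)$. The
$t$-derivatives of $P$ and $X$ are bounded, and hence so are their
$x$-derivatives. Moreover
\[
dP\wedge dX=(LP\,\partial_tX-\partial_tP\,LX)\,dx\wedge dt
=\big(O(\Omega(t))+o(1)\big)\,dx\wedge dt .
\]

Consider the Cauchy integral
$\cC(\zeta):=\int_{J_0}p(x)^2(x-\zeta)^{-1}dx$ for $\zeta$ near $a_0$
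with $\Im\zeta<0$. For small $t_0$ we have $\Re(1/P)\ge c$, so
\[
|X-\zeta|\ge c\,(|x-\Re\zeta|+t+|\Im\zeta|).
\]
In particular $|X-\zeta|\ge c$ on the three sides of $J_0\times[0,t_0]$
other than the base. Apply Stokes' theorem on this rectangle to
$P^2(X-\zeta)^{-n-1}dX$ and let $\delta\to0$. For $n\ge1$ we obtain
\[
|\cC^{(n)}(\zeta)|\le C^{n+1}n!\Big(1+\int_0^{t_0}
\frac{\Omega(t)\,dt}{(t+|\Im\zeta|)^n}\Big).
\]
Now insert (\ref{Omega}). In cases (ii) and (iii) the right side is at
most $C^{n+1}n!^\gamma$, so the boundary value $\cC(x-i0)$ is in
$G^\gamma$ near $a_0$. In case (iv) it is $O(|\Im\zeta|^{\sigma-n})$ for
$n>\sigma$, so $\cC(x-i0)\in C^\sigma$ by the Hardy--Littlewood theorem.
In case (i) this holds for every $\sigma$ on one interval, since $B$ and
$t_0$ do not depend on $\sigma$. Finally
\[
2\pi i\,(z_0-V(x))=\cC(x+i0)-\cC(x-i0),
\]
and $\cC$ is continuous up to the axis from above because $V\in C^1$.
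This is the required decomposition of $V$. \hfill$\Box$

\section{Potentials of finite smoothness}

There is a gap of half a derivative between Theorem 1 and Theorem 2(iv).
We show that it is unavoidable in the H\"older scale, and find the
condition which closes it. Each $z$ near $z_0$ is uniquely of the form
$\eta^2+V(a)$ with $(a,\eta)$ near $(a_0,\eta_0)$. Put
\[
G(\zeta):=\exp\Big(\frac{2i\eta(\zeta-a)}h-\frac{iV'(a)(\zeta-a)^2}{2\eta h}\Big),
\qquad
T(h,z):=\Big(\frac{|\Im V'(a)|}{2\pi\eta h}\Big)^{1/2}\int_JVG\,dx .
\]
This is an FBI transform of $V$. Changing $J$ alters it by
$O(e^{-c/h})$. All bounds below are uniform for $z$ in some
neighbourhood of $z_0$.

\begin{theorem}
\begin{enumerate}
\item[(a)] Suppose that $V'$ is H\"older continuous of order
$\beta\in(0,1]$ near $a_0$, and that $V$ is of class $C^s_+$ at $a_0$,
where $s>1$. Then $T=O(h^s)$ and
\[
\mu(h,z)=|T(h,z)|+O(h^{s+\beta/2}+h^{2s-1}).
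\]
\item[(b)] Suppose that $V\in C^r$ near $a_0$ for some $r>2$. Then for
every $s>0$ we have $\mu=O(h^s)$ if and only if $T=O(h^s)$.
\end{enumerate}
\end{theorem}

\Proof (a) We use the construction of Theorem 1 on $J$, with $u(a)=1$,
and now write $p:=(z-V)^{1/2}$ and $\xi:=x-a$. The function $U$ is $C^1$
up to $y=0$, since the boundary values of $V_+$ have a H\"older
continuous derivative. By (\ref{vert}),
$h\partial_y(w-p)=(w+p)(w-p)+O(y)$, so
\begin{equation}\label{w}
w(x,y)=p(x)+O(h+y)\qquad(0\le y\le\delta/2).
\end{equation}
Hence $u$ satisfies (\ref{gauss}). It solves $(H-E-z)u=0$, where
$E=E(x,0)=O(h^s)$. Put $\tau:=\|u\|^{-2}\int Eu^2$. We first show that
\begin{equation}\label{tau}
\mu_J=|\tau|+O(h^{2s-1}).
\end{equation}

Let $f\in W^{2,2}_0(J)$, $\|f\|=1$, and $g:=(H-z)f=O(h^s)$ in norm.
Lemma 4, applied to $H-E$, gives $\|f-f(a)u\|=O(h^{s-1})$ and
$\int gu=\int Efu$. Hence $|f(a)|\,\|u\|=1+O(h^{s-1})$ and
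$\|g\|\ge|\tau|-Ch^{2s-1}$.

For the opposite inequality put $g_1:=\tau\bar u-Eu$, so that
$\int g_1u=0$ and $|g_1|\le Ch^s|u|$. Define
\[
v(x):=\frac1{h^2u(x)}\int_x^{x_+}g_1u=\frac{-1}{h^2u(x)}\int_{x_-}^xg_1u,
\qquad f_1(x):=u(x)\int_a^x\frac vu .
\]
By (\ref{gauss}), $|v|\le Ch^{s-3/2}|u|$ and
$|f_1|\le Ch^{s-3/2}|\xi u|$. Thus $\|f_1\|\le Ch^{s-1}\|u\|$, and $f_1$
and $f_1'$ are exponentially small near $x_\pm$. Also
$(H-z)(u+f_1)=\tau\bar u+Ef_1$. Cutting off $u+f_1$ proves (\ref{tau}).
By Lemma 3, $\mu=\mu_J+O(h^{s+1})$.

By (\ref{E}), up to exponentially small terms,
\[
\int Eu^2=2i\iint\cU\,\dbar U\,dx\,dy,\qquad
\cU:=u(x)^2\exp\Big(-\frac2h\int_0^yw\Big).
\]
Both $\cU$ and $G=G(x+iy)$ are $O(e^{-c(\xi^2+y)/h})$. By (\ref{w}),
\[
|\log\cU-\log G|\le Ch^{-1}\big(|\xi|^{2+\beta}+y|\xi|^{1+\beta}+y^2\big)
+C(|\xi|+y).
\]
Therefore $\cU-G=O(h^{\beta/2}e^{-c(\xi^2+y)/h})$. Since
$\dbar U=O(y^{s-1})$, replacing $\cU$ by $G$ costs
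$O(h^{s+(1+\beta)/2})$. By Stokes' theorem,
\[
2i\iint G\,\dbar U=\int_JVG+O(e^{-c/h}),
\]
and the left side is $O(h^{s+1/2})$. Finally
$\|u\|^2=(2\pi\eta h/|\Im V'(a)|)^{1/2}(1+O(h^{\beta/2}))$. This proves
(a).

(b) We may suppose that $r=2+\beta$ with $0<\beta<1$. By (a) both bounds
hold if $s\le2$, so let $s>2$. Put
\[
F_n(a,k,q):=\int_JV(x)\,\xi^ne^{ik\xi-q\xi^2}\,dx .
\]
Suppose that $T=O(h^s)$. Fix $\eta_1$ slightly larger than $\eta_0$ and
put $q_0:=iV'(a)k/4\eta_1^2$. Varying $\eta$ and $h$, we see that
$F_0(a,k',q_0)=O(k^{-s-1/2})$ for $|k'-k|\le ck$. If $|q|\le Ck$ and
$\Re(q-q_0)\ge ck$, then the Fourier transform of
$\xi^ne^{-(q-q_0)\xi^2}$ has $L^1$ norm $O(k^{-n/2})$, with
exponentially small mass outside $[-ck,ck]$. Hence
\begin{equation}\label{window}
F_n(a,k,q)=O(k^{-s-(n+1)/2}).
\end{equation}
This applies to the Gaussian in $G$ when $\eta$ is near $\eta_0$, and
also to $q=Mk$ for a large constant $M$.

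The latter choice gives $\partial_a^nF_0(a,k,Mk)=O(k^{n-s-1/2})$ for all
$n$. Splitting the range of $k$ dyadically shows that the left side of
the inversion formula
\[
\int_0^\infty F_0(a,k,Mk)\,dk=i\int_J\frac{V(x)\,dx}{x-a+i0}
+\int_J\frac{MV(x)\,dx}{1+iM(x-a)}
\]
is in $C^{s-1/2}$ as a function of $a$. The last term is analytic. As at
the end of Step 3, $V$ is of class $C_+^{s-1/2}$ at $a_0$. Part (a), with
H\"older order $1$, now gives $\mu=O(h^s+h^{2s-2})=O(h^s)$.

Conversely let $\mu=O(h^s)$ and take $\eps>0$ small. By Theorem 2(iv),
$V$ is of class $C^\sigma_+$ with $\sigma:=\max(r,s-1/2-\eps)$. Part (a)
then gives $T=O(h^{s-\eps})$. To remove $\eps$ we carry the expansion
one step further. Now $U$ is $C^2$ up to $y=0$ and
$U=V+iyV'+O(y^2)$. With $b:=p'/2p$, equation (\ref{vert}) gives
\[
w=p+ihb+iyp'+O(h^2+y^2)\qquad(0\le y\le\delta/2).
\]
Writing $Z:=\xi+iy$ and using Taylor's formula for $p$, we obtain
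\[
\cU=G\Big(1-2b(a)Z+\frac{ip''(a)}{3h}Z^3\Big)
+O\big(h^{(1+\beta)/2}e^{-c(\xi^2+y)/h}\big).
\]
Stokes' theorem turns the two new terms into bounded multiples of $F_1$
and $F_3/h$. These are $O(h^{s-\eps+1})$, by (\ref{window}) with
$s-\eps$ in place of $s$. Hence (\ref{tau}) yields
\[
|T|\le C\big(\mu+h^{s-\eps+1/2}+h^{\sigma+(1+\beta)/2}+h^{2\sigma-1}\big),
\]
which is $O(h^s)$ if $\eps$ is small enough. \hfill$\Box$

\medskip
\noindent\underline{Note}\hskip0.1in Three examples with $a_0=0$ and
$\eta_0=1$ show that the earlier theorems are sharp.

First let $s>1$ and $V:=-ix+W_s$, where
$W_s:=\sum_{n\ge1}2^{-ns}\cos2^nx\in C^s$. For $h=2^{1-n}$ we have
$T(h,z_0)=2^{-1-s}h^s+O(e^{-c/h})$, so $\mu(h,z_0)\sim2^{-1-s}h^s$ along
this sequence. The rate $h^s$ in Theorem 1 is thus optimal for every
$s>1$.

Next let $V:=-ix+|x|^\sigma$, where $\sigma>2$ is not an integer.
Deforming the contour on each side of $0$ to begin with a vertical
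segment gives $T=O(h^{\sigma+1/2})$, so $\mu=O(h^{\sigma+1/2})$. Since
$V$ is in no better class than $C^\sigma_+$, the loss of $1/2$ in
Theorem 2(iv) cannot be reduced.

Finally let $V:=-ix+e^{-1/x^2}W_2$. The modes of the potential $-ix$
satisfy (\ref{gauss}), and show that $\mu(h,1)=O(h^\infty)$. But $V$ is
not of class $C^\infty_+$ at $0$, so a single $z$ does not suffice in
Theorem 2(i).

\section{High Energy Spectrum}

We turn to the operator
\[
H:=-\frac{d^2}{dx^2}+\sum_{m=1}^nc_mx^m
\]
of \cite[Theorem 2]{D}, where $n$ is even and
$\vartheta:=\arg c_n\in(0,\pi/2)$. For $0<\arg z<\vartheta$ that theorem
says that $\|(H-\sigma z)^{-1}\|$ grows faster than any power of
$\sigma$. The method of \cite{DSZ} gives exponential growth with an
unspecified constant, which we now compute by classical complex JWKB
analysis. The spectral projections of the case $n=2$ were treated in a
similar spirit in \cite{DK}. Using principal branches, put
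\[
p(x):=(z-c_nx^n)^{1/2},\qquad a:=(\Im z/\Im c_n)^{1/n},\qquad
x_*:=(z/c_n)^{1/n},
\]
\[
S_1:=\Im\int_0^ap\,dx,\qquad
S_2:=\Im\int_0^{x_*}p\,dx=\Im(z^{1/2}x_*)\int_0^1(1-t^n)^{1/2}\,dt .
\]
If $\phi:=\vartheta/(n+2)$ then $S_2$ has the sign of $\arg z-2\phi$.

\begin{theorem}
If $0<\arg z<\vartheta$ and $\arg z\ne2\phi$, then
\[
\lim_{\sigma\to+\infty}\sigma^{-1/2-1/n}\log\|(H-\sigma z)^{-1}\|
=2S_1-2\max(S_2,0)>0 .
\]
If $\arg z=2\phi$, the asymptotic direction of the eigenvalues, the
lower limit is at least $2S_1$.
\end{theorem}

\Proof As in \cite{D}, scaling turns $\sigma^{-1}H$ into
$H_h=-h^2d^2/dx^2+V_h$, where $h:=\sigma^{-1/2-1/n}$ and $V_h\to c_nx^n$
coefficientwise. We must find the limit of $h\log\|R\|$, where
$R:=(H_h-z)^{-1}$. Applying (\ref{main}) near $-a$ with $U=V_h$ shows
that $\|R\|\ge e^{c/h}$.

For a solution of $H_hu=zu$ put $N(u,x):=|u(x)|+h|u'(x)|$. Let $k$
denote a branch of $(c_nx^n-z)^{1/2}$ which is continuous along the path
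considered. We use three standard facts \cite[Ch.~6]{O}.
\begin{enumerate}
\item[(A)] Along a fixed compact path, $h\log N(u,\cdot)$ changes by at
most $\int|\Re(k\,dx)|+o(1)$. This follows by diagonalizing the first
order system, and using Gronwall's inequality near the zeros of $k$.
\item[(B)] If $\Re(k\,dx)>0$ along such a path and $hu'/u\to k$ at its
initial point, then $hu'/u\to k$ uniformly along it. This is the
stability used in Theorem 1.
\item[(C)] Let $u_+$ be the solution which decays at $+\infty$. For
large fixed $X$ we have $hu_+'/u_+\to-k$ uniformly on the arc $|x|=X$,
$-\phi\le\arg x\le0$, where $k\sim c_n^{1/2}x^{n/2}$. This holds because
$\Re(k\,dx)>0$ on the rays from the arc to infinity.
\end{enumerate}

Put $D(y):=\int_0^y|\Im p|$ and $S:=\max(S_2,0)$, and normalize $u_+$ by
$N(u_+,a)=1$. On $(a,X]$ we have $k=ip$ and $\Re k>0$. Hence (A)--(C)
give
\begin{equation}\label{b1}
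h\log N(u_+,y)\le S_1-D(y)+o(1)\qquad(|y|\le X),
\end{equation}
with equality for $y\ge a$.

On the ray $x=te^{-i\phi}$ we have
$(k\,dx)^2=(|c_n|t^n-ze^{-2i\phi})\,dt^2$. If $\arg z\ne2\phi$ then
$\Re(k\,dx)>0$ on the whole ray, so $hu_+'/u_+\to-k$ all the way to $0$.
Thus $h\log N(u_+,0)\to\Re\int k\,dx$, where the path runs from $0$
along the ray, round the arc, and back along the real axis to $a$.

If $S_2<0$ the sector $-\phi<\arg x<0$ contains no zero of $k$. The
integral is then $i\int_0^ap$, and $k(0)=iz^{1/2}$. If $S_2>0$ it
contains the single zero $x_*$. The integral is then
$i\int_0^ap-2i\int_0^{x_*}p$, and $k(0)=-iz^{1/2}$. In both cases (A)
gives
\begin{equation}\label{b2}
h\log N(u_+,y)\le2S-S_1+|D(y)|+o(1)\qquad(|y|\le X),
\end{equation}
with equality at $y=0$.

The solution $u_-$ which decays at $-\infty$, normalized at $-a$,
satisfies the reflected statements. The limits of $hu_\pm'/u_\pm$ at $0$
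are opposite and non-zero, so the Wronskian $W$ of $u_-$ and $u_+$
satisfies
\[
h\log|W|\to4S-2S_1 .
\]
For $x\le y$ the kernel of $R$ is $u_-(x)u_+(y)/h^2W$, up to sign, and
it is symmetric.

We claim that $h\log|u_-(x)u_+(y)|\le2S+o(1)$ for $-X\le x\le y\le X$.
If $x\ge0$, use (\ref{b2}) for $u_-$ and (\ref{b1}) for $u_+$. The case
$y\le0$ is symmetric. If $x\le0\le y$, average the two bounds for each
factor. Now let $M$ be a large multiple of $i1_{[-X,X]}$, with $X$
large, so that $\Im(V_h+M-z)\ge1$. Then $R_0:=(H_h+M-z)^{-1}$ has norm
at most $1$, and
\[
R=R_0+R_0MR_0+R_0(MRM)R_0 .
\]
Since $\|R\|\ge e^{c/h}$, the claim gives
$h\log\|R\|\le2S_1-2S+o(1)$.

For the lower bound let $x\le a$. The kernel has rank one on
$(x-h,x)\times(a,a+h)$. The $L^2$ norm of a solution on an interval of
length $h$ is comparable with $h^{1/2}N$ at either end. Hence
\[
\|R\|\ge c\,N(u_-,x)/h|W| .
\]
If $S=0$ take $x=-a$. If $S>0$ then $hu_-'/u_-\to-ip$ at $0$, and
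$\Re(-ip)>0$ on $[0,a)$. By (A) and (B), $h\log N(u_-,a)\to2S$, and we
take $x=a$. Either way $h\log\|R\|\ge2S_1-2S+o(1)$.

Finally, if $\arg z=2\phi$ we use (A) instead of (B) along the ray. This
gives $h\log N(u_\pm,0)\le-S_1+o(1)$ and so
$h\log|W|\le-2S_1+o(1)$. The choice $x=-a$ completes the proof.
\hfill$\Box$

\begin{thebibliography}{DSZ}
\bibitem[AS]{AS} A. Arnal and P. Siegl: Resolvent estimates for
one-dimensional Schr\"odinger operators with complex potentials.
arXiv:2203.15938.
\bibitem[BM]{BM} W. Bordeaux Montrieux: Estimation de r\'esolvante et
construction de quasimode pr\`es du bord du pseudospectre.
arXiv:1301.3102.
\bibitem[D]{D} E. B. Davies: Semi-classical states for non-self-adjoint
Schr\"odinger operators. Commun. Math. Phys. 200 (1999) 35--41.
\bibitem[DK]{DK} E. B. Davies and A. B. J. Kuijlaars: Spectral
asymptotics of the non-self-adjoint harmonic oscillator. J. London Math.
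Soc. 70 (2004) 420--426.
\bibitem[DSZ]{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski:
Pseudospectra of semiclassical (pseudo-)differential operators. Comm.
Pure Appl. Math. 57 (2004) 384--415.
\bibitem[Dy]{Dy} E. M. Dyn'kin: The pseudoanalytic extension. J. Anal.
Math. 60 (1993) 45--70.
\bibitem[EE]{EE} D. E. Edmunds and W. D. Evans: Spectral Theory and
Differential Operators. Oxford Univ. Press, 1987.
\bibitem[HK]{HK} R. Henry and D. Krej\v ci\v r\'ik: Pseudospectra of the
Schr\"odinger operator with a discontinuous complex potential. J. Spectr.
Theory 7 (2017) 659--697.
\bibitem[HAL]{HAL} S. A. R. Horsley, M. Artoni and G. C. La Rocca:
Spatial Kramers--Kronig relations and the reflection of waves. Nature
Photonics 9 (2015) 436--439.
\bibitem[KS]{KS} D. Krej\v ci\v r\'ik and P. Siegl: Pseudomodes for
Schr\"odinger operators with complex potentials. J. Funct. Anal. 276
(2019) 2856--2900.
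\bibitem[L]{L} B. Ya. Levin: Distribution of Zeros of Entire Functions.
Amer. Math. Soc., 1980.
\bibitem[N]{N} N. Nikolaev: Exact solutions for the singularly perturbed
Riccati equation and exact WKB analysis. Nagoya Math. J. 250 (2023)
434--469.
\bibitem[O]{O} F. W. J. Olver: Asymptotics and Special Functions.
Academic Press, 1974.
\bibitem[P]{P} K. Pravda-Starov: A general result about the
pseudo-spectrum of Schr\"odinger operators. Proc. R. Soc. London A 460
(2004) 471--477.
\bibitem[Si]{Si} B. Simon: A new approach to inverse spectral theory, I.
Fundamental formalism. Ann. of Math. 150 (1999) 1029--1057.
\bibitem[Sj]{Sj} J. Sj\"ostrand: Singularit\'es analytiques
microlocales. Ast\'erisque 95 (1982).
\bibitem[X]{X} H. Xiong: Boundary spectral estimates for semiclassical
Gevrey operators. arXiv:2408.09098.
\bibitem[Z]{Z} M. Zworski: A remark on a paper of E. B. Davies. Proc.
Amer. Math. Soc. 129 (2001) 2955--2957.
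\end{thebibliography}
\end{document}
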